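\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{The Space of Rational Hypergeometric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ScS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\nsupp}{nsupp}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\JK}{JK}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
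\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the space of all rational solutions of an $A$-hypergeometric system, for every integer matrix $A$ and every degree. Each face of $A$ contributes either nothing or an explicit space of polynomials, according to an arithmetic condition on the degree. Up to differentiation, the solutions are toric residues of these polynomials. This extends the theorem of Cattani, Dickenstein and Sturmfels on binomial residues, which treats stable solutions for Lawrence matrices in a restricted range of degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an integer $r\times N$ matrix with columns $a_1,\dots,a_N$, and let $\alpha\in\C^r$. A {\it rational $A$-hypergeometric function of degree $\alpha$} is an element of $\C(x_1,\dots,x_N)$ annihilated by the operators
\[
\partial^u-\partial^v\quad(u,v\in\N^N,\ Au=Av),\qquad
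\sum_{j}a_{ij}x_j\partial_j-\alpha_i\quad(1\le i\le r)
\]
of Gel'fand, Kapranov and Zelevinsky \cite{gkz}. These functions form a vector space $R_A(\alpha)$. Those killed by some $\partial^u$ are called {\it unstable}, and $\ScS_A(\alpha)$ denotes the quotient of $R_A(\alpha)$ by the unstable functions.

The problem of classifying rational hypergeometric functions was posed by Cattani, Dickenstein and Sturmfels \cite{rhf}. In \cite{binom} they considered Lawrence matrices
\begin{equation}\label{lawrence}
A=\begin{pmatrix}I_n&I_n\\0&M\end{pmatrix},\qquad \alpha=(-\beta,-\gamma)\in\Z^n\times\Z^d .
\end{equation}
Here the columns $\mu_1,\dots,\mu_n$ of $M$ are non-zero, span $\Z^d$, and include no coloop. Let $\chi(M)$ be the sum of $(-1)^{\#I}$ over the independent sets $I$ of columns. Their main result \cite[Theorem 1.1]{binom} says that if all $\beta_i>0$, then $\ScS_A(\alpha)$ has dimension $|\chi(M)|$ and is spanned by binomial residues. For general $A$ they gave an upper bound for $\dim\ScS_A(\alpha)$. Stable functions in codimension two were later described in \cite{cd,cdr}. The whole space $R_A(\alpha)$ had been found for monomial curves in \cite{cdd}.

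We determine $R_A(\alpha)$ itself, with no hypothesis on $A$ or $\alpha$. The answer has a geometric ingredient, which does not depend on $\alpha$, and an arithmetic one.

A {\it face} is the set $F\subseteq[N]=\{1,\dots,N\}$ of indices of the columns lying on a face of the cone $\pos(A)$. Write $\Z F$, $\N F$ and $\pos(F)$ for the lattice, semigroup and cone generated by these columns, and $r_F$ for their rank. Let $V_F$ be the space of real vectors in $\ker A$ supported on $F$. An {\it interior point} of $F$ is a point of $\Z F$ in the relative interior of $\pos(F)$. We call $F$ {\it homogeneous} if some linear function $\hgt$, the height, has value $1$ at every $a_j$, $j\in F$. In that case let $c_F$ be the least height of an interior point of $F$.

For a polynomial $h$ and a vector $v$, let $\deg_vh$ be the degree of $h(z+\lambda v)$ in $\lambda$. For a homogeneous face $F$ we define $\WW(F)$ to be the space of complex homogeneous polynomials $h$ of degree $r_F-c_F$ on $V_F$ such that
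\begin{equation}\label{half}
\deg_v h<r_G/2\quad\text{for all faces }\emptyset\ne G\subseteq F\text{ and all }v\in V_G .
\end{equation}
These are linear equations over $\Q$ on the coefficients of $h$. Given $h\in\WW(F)$ and an interior point $b$ of height $c_F$, we form the rational function
\begin{equation}\label{res}
\Res_{h,b}(x)\ :=\ \Res\bigl(t^b\,h\bigl((x_jt^{a_j})_{j\in F}\bigr)\bigr).
\end{equation}
Here $\Res$ is the toric residue with respect to the logarithmic derivatives of $\sum_{j\in F}x_jt^{a_j}$, recalled in \S3. For the empty face, $c_\emptyset=0$, $\WW(\emptyset)=\C$, and (\ref{res}) is the constant $h$.

Now for the arithmetic ingredient. For $u\in\Q^N$ put $|u|=\sum_ju_j$ and
\[
u^*_j=\begin{cases}0&\text{if }u_j\in\N,\\ 1+\lfloor u_j\rfloor-u_j&\text{otherwise,}\end{cases}
\qquad \wt(u)=|u^*| .
\]
Thus the weight of an integer vector is its number of negative entries. Let
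\[
P_F(\alpha)=\Bigl\{u\in\Q^N:\ Au=\alpha,\ \ u_j\in\N\text{ for }j\notin F,\ \ \sum_{j\in F}u_ja_j\in\Z F\Bigr\}.
\]
We say that $F$ is {\it admissible} for $\alpha$ if $F$ is homogeneous, $P_F(\alpha)$ is non-empty, and $\wt(u)\ge c_F$ for all $u\in P_F(\alpha)$.

\begin{theorem}\label{main}
For every integer matrix $A$ and every $\alpha\in\C^r$,
\[
\dim R_A(\alpha)\ =\sum_{F\text{ admissible for }\alpha}\dim\WW(F).
\]
More precisely, list the admissible faces $F_1,\dots,F_l$ so that $F_i\subseteq F_k$ implies $i\le k$. There is a filtration $0=R^0\subseteq\dots\subseteq R^l=R_A(\alpha)$ with $R^i/R^{i-1}\cong\WW(F_i)$. If $\phi\in R^i$ maps to $h\neq0$, then some non-zero iterated derivative of $\phi$ is an iterated derivative of $\Res_{h,b}$. Finally, $\ScS_A(\alpha)\cong\WW([N])$ if $[N]$ is admissible, and $\ScS_A(\alpha)=0$ otherwise.
\end{theorem}

Conjecture 5.7 of \cite{rhf} asks for a representation by the toric residues attached to Cayley configurations. The residues (\ref{res}) are of a different kind, so Theorem \ref{main} proves a variant of that conjecture and not the conjecture itself.

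In the Lawrence case we obtain the exact range of degrees in which the dimension formula of \cite{binom} holds, and we can count the unstable functions as well.

\begin{corollary}\label{lawcor}
Let $A$ be as in (\ref{lawrence}), with $\beta\in\Z^n$ and $\gamma\in\Z^d$ arbitrary.

{\rm(a)} The space $\ScS_A(\alpha)$ has dimension $|\chi(M)|$ if
\begin{equation}\label{lawineq}
\#\{i:\nu_i\in\Z,\ \beta_i\le\nu_i\le0\}\ \le\ \#\{i:\nu_i\in\Z,\ 0<\nu_i<\beta_i\}
\end{equation}
for all $\nu\in\Q^n$ with $M\nu=\gamma$. Otherwise it is zero.

{\rm(b)} For a face $F$, let $C(F)$ be the union of the circuits of $M$ contained in $\{i: i,n+i\in F\}$. Then $\dim R_A(\alpha)$ is the sum of $|\chi(M_{C(F)})|$ over the admissible faces $F$.

{\rm(c)} If $\beta=(1,\dots,1)$, then $\dim R_A(\alpha)=\sum_\sigma|\chi(M_{\{i:\sigma_i=0\}})|$. The sum is over the sign vectors $\sigma=(\operatorname{sign}\langle\eta,\mu_i\rangle)_i$, $\eta\in\R^d$, such that $M\nu=\gamma$ has an integer solution with $\nu_i\le0$ where $\sigma_i>0$ and $\nu_i>0$ where $\sigma_i<0$.
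\end{corollary}

Here are three examples. First let $A$ be a monomial curve, with distinct columns $(1,k_j)$ and $N\ge3$. The full face has rank $2$ and $c_F=1$, so (\ref{half}) gives $\WW([N])=0$. The empty face contributes one function if $\alpha\in\N A$. An endpoint $a_j$ contributes one if $\alpha$ lies in $\N A+\Z a_j$ but not in $\N A$. This recovers the count of \cite{cdd}.

Next let $M=(1,1,1)$, $\beta=(1,1,1)$ and $\gamma=3$. The sign vectors in (c) are $(0,0,0)$ and $(-,-,-)$. They give the dimension $2+1$ found by hand in \cite[\S1]{binom}.

Finally let $M=(1,1)$ and $\beta=(2,0)$. Then (\ref{lawineq}) holds for all $\nu$ exactly when $\gamma=1$. In that degree, writing $y_i=x_{n+i}$, we have the stable function
\[
\frac{y_2}{y_1(x_2y_1-x_1y_2)} .
\]
It is not enough to test integer vectors: for $M=(2,1)$, $\beta=(1,0)$ and $\gamma=1$, the only vector violating (\ref{lawineq}) is $\nu=(1/2,0)$.

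In \S2 we study the denominators of Laurent coefficients. This produces the filtration and rules out the faces which are not admissible. In \S3 we show that the residues (\ref{res}) are hypergeometric. In \S4 we prove the upper bound in Theorem \ref{main} by taking the Fourier transform of a principal value. In \S5 we prove the lower bound by integrating residues, and in \S6 we deduce Corollary \ref{lawcor}.

\section{Laurent series and admissible faces}

If $Au=0$ for some non-zero $u\in\N^N$, then no face is homogeneous, and $\partial^u\phi=\phi$ has no non-zero rational solution. Theorem \ref{main} holds trivially, so we exclude this case from now on.

We write $\Z^F$, $\N^F$, $\Q^F$ for vectors supported on $F$. Let $\one_I$ be the indicator vector of $I$, let $a_I=A\one_I$, and let $\nsupp(u)=\{j:u_j<0\}$. A set $I$ is {\it interior in $F$} if $F$ is the smallest face containing it. This means that $a_I$ is an interior point of $F$, or equivalently that some integer vector in $V_F$ is positive on $F\setminus I$. Adding multiples of this vector shows that
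\begin{equation}\label{cover}
\Z F=\{Ak:\ k\in\Z^F,\ \nsupp(k)\subseteq I\}.
\end{equation}
If $F$ is homogeneous then $\#I\ge c_F$. We call $I$ a {\it short set} of $F$ if equality holds.

\begin{lemma}\label{weights}
Let $F$ be a homogeneous face.

{\rm(a)} If $u\in P_F(\alpha)$, then $b=Au^*$ is a point of $\Z F$ of height $\wt(u)$, and $\alpha+pb\in\N A$ for infinitely many primes $p$.

{\rm(b)} If $F$ is admissible for $\alpha$, then infinitely many primes $p$ have the following property: if $b\in\Z F$ and $\alpha+qb\in\N A$ for some $q\in\{p,p^2,\dots\}$, then $\hgt(b)\ge c_F$.

{\rm(c)} If $u\in\Q^F$, $Au\in\Z F$, and $\nsupp(u)$ is interior in $F$, then $\wt(u)\ge c_F$. In particular, $F$ is admissible for $-b$ whenever $b$ is an interior point of $F$.
\end{lemma}

\begin{proof}
(a) The vector $u+u^*$ is integral and $u^*\in\Q^F$, so $b\in\Z F$. We have $u+pu^*\in\N^N$ for all large primes $p$ congruent to $1$ modulo the denominators of $u$.

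(b) Take $p$ large and congruent to $1$ modulo all non-zero minors of $A$. The cone $\pos(A)$ is defined by finitely many integral inequalities $\eta\ge0$, and $q\eta(b)\ge-\eta(\alpha)$ forces $\eta(b)\ge0$. Hence $b=Av$ with $v\ge0$ supported on a linearly independent subset of $F$. By Cramer's rule $(q-1)v$ is integral. Write $\alpha+qb=Ak$ with $k\in\N^N$. Then $u=k-qv$ lies in $P_F(\alpha)$ and $u^*\le v$. So $\hgt(b)=|v|\ge\wt(u)\ge c_F$.

(c) The point $Au^*$ is an interior point of $F$. For the last claim, apply the linear functions defining faces to the equation $Au=-b$. This shows that each $u\in P_F(-b)$ is supported on $F$ and that $\nsupp(u)$ lies in no smaller face.
\end{proof}

Admissibility is a finite condition. Indeed, $P_F(\alpha)$ contains a vector of weight less than $c_F$ if and only if $\alpha+b\in\N A+\Z G$ for some face $G\subseteq F$ and some $b\in\Z F$ of height less than $c_F$ in the relative interior of $\pos(G)$. (Take $b=Au^*$. Conversely, subtract a positive rational representation of $b$ from an integral one of $\alpha+b$.) Conditions of this shape also govern Saito's classification of $A$-hypergeometric systems \cite{saito}.

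Fix $w\in\R^N$ with coordinates linearly independent over $\Q$. The {\it $w$-expansion} of a rational function is obtained by factoring the term of least $w$-degree out of the denominator and using the geometric series. This embeds $\C(x)$ in the field of Laurent series with finitely many terms below each $w$-degree. The expansion converges when $\log|x|+\Lambda w$ lies in a given compact set and $\Lambda\gg0$.

For $u\in\Z^N$ put
\[
C_u=\prod_{u_j<0}(-1)^{u_j+1}(-u_j-1)!\prod_{u_j\ge0}\frac1{u_j!},
\qquad
\Phi_{I,\alpha}=\sum_{\substack{Au=\alpha\\ \nsupp(u)=I}}C_ux^u .
\]
The derivative $\partial_j$ sends $C_ux^u$ to $C_{u-e_j}x^{u-e_j}$ unless $u_j=0$. Legendre's formula gives
\begin{equation}\label{legendre}
\ord_pC_u=\sum_{q=p,p^2,\dots}\bigl(-\bigl|\lfloor u/q\rfloor\bigr|-\#\nsupp(u)\bigr).
\end{equation}

Call $I$ {\it minimal for $\alpha$} if it is minimal under inclusion among the sets $\nsupp(u)$ with $u\in\Z^N$ and $Au=\alpha$. As in \cite[\S3.4]{sst}, the $w$-expansion of any $\phi\in R_A(\alpha)$ has the form
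\begin{equation}\label{series}
\phi=\sum_{I\text{ minimal for }\alpha}\kappa_I\,\Phi_{I,\alpha},\qquad\kappa_I\in\C .
\end{equation}
To see this, write $\phi=\sum\kappa(u)C_ux^u$. Let $Au=Au'=\alpha$ with $\nsupp(u')\subseteq\nsupp(u)$, and put $k=\min(u,u')$. Compare the coefficients of $x^k$ in $\partial^{u-k}\phi=\partial^{u'-k}\phi$. We get $\kappa(u)=\kappa(u')$ if the negative supports agree, and $\kappa(u)=0$ if they do not.

Adolphson and Sperber \cite{as} proved that $\Phi_{I,-b}$ has integer coefficients when $I$ is short and $b$ is interior. The next result goes in the opposite direction.

\begin{proposition}\label{eisenstein}
Suppose $\kappa_I\ne0$ in (\ref{series}), and let $F$ be the smallest face containing $I$. Then $F$ is admissible for $\alpha$, and $I$ is a short set of $F$.
\end{proposition}

\begin{proof}
The coefficients of $\phi/\kappa_I$ lie in a finitely generated subring of $\C$, and only finitely many primes are invertible there. So $\Phi_{I,\alpha}$ is $p$-integral for all large $p$. We claim:
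\begin{itemize}
\item[$(*)$] if $k\in\Z^F$, $\nsupp(k)\subseteq I$, and $\alpha-pAk\in\N A$ for infinitely many primes $p$, then $-|k|\ge\#I$.
\end{itemize}
Write $\alpha-pAk=Ak'$ with $k'\in\N^N$, and put $u=pk+k'$. Then $Au=\alpha$, and $\nsupp(u)=I$ by minimality. Some linear function is positive on all the $a_j$, so the entries of $u$ are $O(p)$. For large $p$ only $q=p$ contributes to (\ref{legendre}). Since $\lfloor u/p\rfloor\ge k$, we get $0\le\ord_pC_u\le-|k|-\#I$. This proves $(*)$.

Fix an exponent $u$ of $\Phi_{I,\alpha}$. Let $\ell\in V_F$ be integral and non-negative outside $I$. Applying $(*)$ to $k=i\ell-\one_I$ for all $i\in\N$ gives $|\ell|\le0$. On the other hand, every $u+i\ell$ is an exponent of $\Phi_{I,\alpha}$, and by Stirling's formula its coefficient has modulus $\exp(-|\ell|\,i\log i+O(i))$. Convergence gives $|\ell|\ge0$. The vectors $\ell$ span $V_F$ because $I$ is interior. Hence $F$ is homogeneous.

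By (\ref{cover}) and $(*)$, we have $\hgt(b)\ge\#I$ for every $b\in\Z F$ such that $\alpha+pb\in\N A$ for infinitely many $p$. Lemma \ref{weights}(a) now gives $\wt\ge\#I\ge c_F$ on $P_F(\alpha)$. As $u\in P_F(\alpha)$, the face $F$ is admissible.

Finally, take an interior point $b$ of height $c_F$. Write $b=Ak=Av$ with $k\in\Z^F$ and with $v\in\Q^F$ positive on $F$. Then $u+k+(p-1)v\in\N^N$ for infinitely many $p$, and so $c_F\ge\#I$.
\end{proof}

Conversely, suppose that $F$ is admissible for $\alpha$. By (\ref{cover}) and the weight condition, every short set $I$ of $F$ is minimal for $\alpha$. For $j\in F$ the face $F$ is also admissible for $\alpha-a_j$, since $\wt(u+e_j)\le\wt(u)$. Minimality gives
\begin{equation}\label{shift}
\partial_j\Phi_{I,\alpha}=\Phi_{I,\alpha-a_j}\ne0\qquad(j\in F).
\end{equation}

For a vector $\kappa$ indexed by the short sets of $F$, put $\Phi_{\kappa,\alpha}=\sum\kappa_I\Phi_{I,\alpha}$. Let $\KK(F)$ be the set of those $\kappa$ for which $\Phi_{\kappa,-b}$ is the $w$-expansion of a rational function for some interior point $b$ of $F$. By (\ref{shift}) the same then holds on all of $b+\N F$. Any two such translates meet, so $\KK(F)$ is a vector space. It depends only on the columns in $F$.

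Let $R^i$ consist of the functions $\phi\in R_A(\alpha)$ whose expansion (\ref{series}) involves only short sets of $F_1,\dots,F_i$. Proposition \ref{eisenstein} shows that $R^l=R_A(\alpha)$.

\begin{proposition}\label{filtration}
Let $F=F_i$. Sending $\phi$ to the vector $\kappa$ of its coefficients on the short sets of $F$ embeds $R^i/R^{i-1}$ in $\KK(F)$. Some iterated derivative of $\phi$ equals $\Phi_{\kappa,-b}$ for an interior point $b$ of $F$.
\end{proposition}

\begin{proof}
If $I$ lies in a face $G$, then $\Phi_{I,\alpha}$ is a polynomial in the variables outside $G$, as one sees by applying to $Au=\alpha$ a linear function defining $G$. No earlier face contains $F$. Hence, for $e\gg0$,
\[
\partial^{e\one_F}\phi=\Phi_{\kappa,\alpha-ea_F}=\sum_k\frac{x^k}{k!}\,\Phi_{\kappa,\alpha-ea_F-Ak}.
\]
The sum is over the finite non-empty set of $k\in\N^{[N]\setminus F}$ with $\alpha-Ak\in\Z F$, and each $ea_F+Ak-\alpha$ is an interior point of $F$. Now apply $\partial^k$, where $|k|$ is maximal in this set.
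\end{proof}

\section{Toric residues}

In this section and the next we study a single non-empty homogeneous face. We may therefore assume that $F=[N]$ and $\Z A=\Z^r$. Write $V,c,\WW,\KK$ for $V_F,c_F,\WW(F),\KK(F)$, and put
\[
s=r-c,\qquad m=\dim V=N-r .
\]
The coordinates $z_1,\dots,z_N$ of $\R^N$ are linear forms on $V$, and $z_J$ denotes the product of those indexed by $J$.

We first show that (\ref{half}) implies a second set of degree bounds. A rational form is called {\it exact} if it is the differential of a rational form.

\begin{lemma}\label{window}
Let $z_j$ be finitely many linear forms on a real vector space $U$. Let $h\ne0$ be a homogeneous polynomial on $U$ with $\deg_vh<\#\{j:z_j(v)<0\}$ for all $v\neq0$. Then there is a set $J$ of $\deg h+\dim U$ indices such that the $z_j$, $j\in J$, are positive at a common point and the top form $h\,dz/z_J$ is not exact.
\end{lemma}

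\begin{proof}
If $U=0$, take $J=\emptyset$. Otherwise pick $v\ne0$ with $h(v)\ne0$. The hypothesis at $-v$ shows that more than $\deg h$ of the forms are positive at $v$, so their product does not divide $h$. Hence there is a set $J_0$ of $k+1$ proportional forms, positive at $v$, on whose kernel $U'$ the polynomial $h$ vanishes to order exactly $k\ge0$.

For $j\in J_0$, the restriction $h'$ of $h/z_j^k$ to $U'$ satisfies the hypothesis on $U'$. Induction gives a set $J'$ of forms positive at some $v'\in U'$. The forms in $J=J_0\cup J'$ are positive at $v'+\varepsilon v$ for small $\varepsilon>0$. The form $h\,dz/z_J$ has a simple pole along $U'$, whose residue is a non-zero multiple of $h'\,dz'/z_{J'}$. Since residues of exact forms are exact, the lemma follows.
\end{proof}

\begin{lemma}\label{improve}
Let $0\ne h\in\WW$. Then $\deg_vh<c_G$ for all non-empty faces $G$ and all $v\in V_G$. Moreover, $h\,dz/z_{[N]\setminus I}$ is not exact for some short set $I$ of $[N]$.
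\end{lemma}

\begin{proof}
Put $e_G=\max_{v\in V_G}\deg_vh$. Let $G$ be a maximal face with $e_G\ge c_G$; the empty face has this property. Choose $v\in V_G$ with $h'=\partial_v^{e_G}h\ne0$. Then $h'$ is a polynomial of degree $s-e_G$ on $V/V_G$. We apply Lemma \ref{window} to $h'$ and the forms $z_j$, $j\notin G$.

To check its hypothesis, let $v'\in V\setminus V_G$. Put $I'=\nsupp(v')\setminus G$, and let $G'$ be the smallest face containing $G\cup I'$. Then $v'\in V_{G'}$, so $G'\ne G$. Adding $a_{I'}$ to an interior point of $G$ gives $c_{G'}\le c_G+\#I'$. By the maximality of $G$,
\[
\deg_{v'}h'\le e_{G'}-e_G<c_{G'}-c_G\le\#I' .
\]

Let $J$ be the set given by Lemma \ref{window}, and put $I=[N]\setminus(G\cup J)$. Since $\#J=s-e_G+m-(\#G-r_G)$, we have $\#I=c-r_G+e_G$. Some vector of $V$ is positive on $J$, so $G\cup I$ is interior in $[N]$ and $c\le c_G+\#I$. Therefore
\[
r_G\le c_G+e_G\le 2e_G .
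\]
By (\ref{half}), $G$ is empty. Then $h'=h$ and $\#I=c$, and both claims follow.
\end{proof}

We recall the Jeffrey--Kirwan residue from \cite{bv}. Let the forms $z_j$, $j\in J$, be positive at a common point of $V$. There is a unique linear functional $\JK=\JK_w$ on $\C[V][z_J^{-1}]$ with the following properties. It vanishes in degrees other than $-m$, and on fractions whose linear factors in the denominator do not span $V^*$. If $B\subseteq J$ indexes a basis of $V^*$, then $\JK(1/z_B)$ equals $1/\det(B)$ when $w|_V$ lies in the cone spanned by this basis, and equals $0$ otherwise. Here $\det(B)$ is the absolute determinant with respect to $V\cap\Z^N$. By Gale duality it is also the absolute value of the minor of $A$ on $[N]\setminus B$.

Let $g$ be a rational function whose denominator is a product of factors $z_j-\text{const}$, with $j\in J$ and real constants. Expand $g$ into homogeneous components at infinity and at each point $v$. Then
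\begin{equation}\label{global}
\JK(g\text{ expanded at }\infty)=\sum_{v\in V}\JK\bigl(g(v+z)\text{ expanded at }z=0\bigr).
\end{equation}
Indeed, partial fractions reduce this to two cases. If the denominator does not span, both sides vanish. If $g=\prod_{j\in B}(z_j-v_j)^{-k_j}$ for a basis $B$, with all $k_j\ge1$, then both sides are $\JK(1/z_B)$ when all $k_j=1$, and zero otherwise.

Next let $f=\sum_jx_jt^{a_j}$ and $f_i=t_i\,\partial f/\partial t_i$. Let $\omega_k$ be the $\C(x)$-span of the monomials $t^b$, where $b$ is an interior point of height $k$. The space $\omega_r/\sum_if_i\,\omega_{r-1}$ is one-dimensional and is spanned by the Hessian
\[
H=\det\bigl(t_k\,\partial f_i/\partial t_k\bigr)=\sum_B\det(B)^2\prod_{j\notin B}x_jt^{a_j}.
\]
The {\it toric residue} $\Res$ is the linear functional on this space whose value at $H$ is the normalized volume $\vol(A)$. See \cite{cox,bm} and \cite{karu}.

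The following expansion is a form of the toric residue mirror theorem, conjectured in \cite{bm} and proved by Borisov \cite{borisov}, Szenes and Vergne \cite{sv}, and Karu \cite{karu}. We need it for arbitrary $A$ and $w$, so we give a proof, following the outline of Borisov and Karu.

\begin{proposition}\label{mirror}
Let $b$ be an interior point of height $k\le r$, and let $g$ be a homogeneous polynomial of degree $r-k$ in $N$ variables. Then we have the $w$-expansion
\begin{equation}\label{mirroreq}
\Res\bigl(t^bg(x_1t^{a_1},\dots,x_Nt^{a_N})\bigr)=\sum_{Au=-b}\JK\bigl(g(z)\,z^{-u-\one}\bigr)\,x^u .
\end{equation}
\end{proposition}

\begin{proof}
If $Au=-b$ then $\nsupp(u)$ is interior, so each coefficient is defined. If it is non-zero, then $w|_V$ is a positive combination of a basis $B$ on which $u\ge0$. Hence only finitely many terms lie below each $w$-degree.

For $k=r$ and $g=1$, the right side defines a $\C(x)$-linear map $\mathcal R$ from $\omega_r$ to the field of Laurent series. Shifting the summation index shows that (\ref{mirroreq}) holds in general with $\mathcal R$ in place of $\Res$. Since $\sum_ja_{ij}z_j=0$ on $V$, the map $\mathcal R$ kills $f_i\,\omega_{r-1}$. It remains to prove that $\mathcal R(H)=\vol(A)$.

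For $\ell\in V\cap\Z^N$, the coefficient of $x^\ell$ in $\mathcal R(H)$ is $\sum_B\det(B)^2\JK(z^{-\ell}/z_B)$. Apply (\ref{global}) to each monomial, after replacing $z$ by $\tilde z=z+\varepsilon$ for a generic $\varepsilon\in\R^N$. The hyperplanes $\tilde z_j=0$ cross normally. So our coefficient is the sum of the ordinary iterated residues of
\[
\Theta_\ell=\tilde z^{-\ell}\sum_B\frac{\det(B)^2}{\tilde z_B}\,dz
=\pm\,\tilde z^{-\ell}\,d\log\tilde z^{\ell_1}\wedge\dots\wedge d\log\tilde z^{\ell_m}
\]
at the suitably oriented vertices indexed by the bases whose cones contain $w|_V$. Here $\ell_1,\dots,\ell_m$ is any basis of $V\cap\Z^N$, and the second equality is the Cauchy--Binet formula.

If $\ell\ne0$, we can choose $\ell_1$ proportional to $\ell$. Then $\Theta_\ell$ is exact and its residues vanish. If $\ell=0$, we get the sum of $\det(B)$ over the bases whose cones contain $w|_V$. Their complements form a regular triangulation of $A$, so this sum is $\vol(A)$.
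\end{proof}

\begin{theorem}\label{residues}
Let $h\in\WW$, and let $b$ be an interior point of height $c$. The $w$-expansion of $\Res_{h,b}$ is $\Phi_{\kappa,-b}$, where
\[
\kappa_I=\JK\bigl(h/z_{[N]\setminus I}\bigr).
\]
In particular $\Res_{h,b}\in R_A(-b)$. The map $h\mapsto\kappa$ embeds $\WW$ in $\KK$.
\end{theorem}

\begin{proof}
Let $h\neq 0$. Fix $u\in\Z^N$ with $Au=-b$, and put $I=\nsupp(u)$ and $J=[N]\setminus I$. We replace powers by shifted products, as in Givental's work \cite{givental}:
\[
g(z)=h(z)\,\frac{\prod_{j\in I}(z_j+1)(z_j+2)\cdots(z_j-u_j-1)}{\prod_{j\in J}z_j(z_j-1)\cdots(z_j-u_j)} .
\]
The component of degree $s+c-N=-m$ of $g$ at infinity is $hz^{-u-\one}$. By Proposition \ref{mirror}, the coefficient of $x^u$ in $\Res_{h,b}$ is therefore the right side of (\ref{global}). Only rational points $v$ can contribute to it.

Let $v\ne0$ be rational, and let $G$ be the smallest face containing its support. Then $\nsupp(v)$ is interior in $G$. The factors of $g$ indexed by $j$ have total order $v_j^*+(u-v)_j^*-1$ at $v$. Indeed, this number is $-1$ for integers $0\le v_j\le u_j$, it is $1$ for integers $u_j<v_j<0$, and it is $0$ otherwise. The polynomial $h$ has order $s-\deg_vh$ at $v$. By Lemmas \ref{improve} and \ref{weights}(c), the order of $g$ at $v$ is
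\[
s-\deg_vh+\wt(v)+\wt(u-v)-N\ >\ s-c_G+c_G+c-N\ =\ -m .
\]
So $v$ contributes nothing.

At $v=0$ the lowest component of $g$ is $(-1)^{c+\#I}C_u\,h/z_J$, of degree $\#I-c-m$. The contribution is $C_u\kappa_I$ if $I$ is short, and zero if $\#I>c$. This proves the expansion, and (\ref{shift}) shows that it is hypergeometric.

It remains to see that $\Res_{h,b}\ne0$. Take the short set $I$ from Lemma \ref{improve}, with complement $J$. Write $h/z_J=\sum_{B\subseteq J}\lambda_B/z_B+g_0$, where $g_0$ is a sum of fractions whose denominators do not span. The form $g_0\,dz$ is exact, so $\sum\lambda_B/z_B\ne0$. This sum is the Laplace transform of the function $w\mapsto\JK_w(h/z_J)$ on $V^*$. Hence $\kappa_I\ne0$ for some choice of $w$, and the corresponding expansion of $\Res_{h,b}$ is non-zero.
\end{proof}

\section{Principal values and the upper bound}

We keep the notation of \S3 and construct an injective linear map $\KK\to\WW$.

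A meromorphic form on a complex manifold has a {\it principal value} \cite{hl}. This current is defined locally as the limit of the integrals over $\{|Q|>\varepsilon\}$, where $Q\not\equiv0$ is any holomorphic function vanishing on the poles. It does not depend on $Q$, it commutes with holomorphic derivatives, and it can be computed on a resolution of singularities. Schwartz functions on $\C^N$ extend to smooth functions on $\CP^N$ which are flat at infinity. So the principal value $[\phi]$ of a rational function is a tempered distribution.

We need the following estimate, of a type familiar from the theory of residue currents \cite{bs}.

\begin{lemma}\label{bounded}
Let $\phi$ be a rational function and $g$ a Schwartz function on $\C^N$. Let $v\in\C^N$, $e\in\Z$ and $\theta\in C_c^\infty(0,\infty)$. Put $E(\lambda)=\langle[\phi],g(\,\cdot-\lambda v)\rangle$. Then
\[
\int_\C\lambda^eE(\lambda)\,\theta(|\lambda|/\Lambda)\,\frac{d\lambda\wedge d\bar\lambda}{|\lambda|^2}
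\]
stays bounded as $\Lambda\to\infty$.
\end{lemma}

\begin{proof}
Let $\Psi=\lambda^{e-1}\phi(x+\lambda v)\,d\lambda\wedge dx$. Up to a constant, our integral is the principal value of
\[
\int_{\CP^1\times\CP^N}\Psi\wedge\theta(|\lambda|/\Lambda)\,\frac{d\bar\lambda}{\bar\lambda}\wedge g(x)\,d\bar x .
\]
Pass to a resolution on which the divisors of $\lambda$ and $\Psi$ together have normal crossings, and use a finite partition of unity. Charts on which $\lambda$ is a unit contribute zero for large $\Lambda$. On the others we can choose coordinates $\zeta$ with $\lambda=\zeta^k$, $k\in\Z^{N+1}$. We obtain finitely many principal values of the form
\[
\int\zeta^{-a}\,g_1(\zeta)\,\theta(|\zeta^k|/\Lambda)\,\frac{d\zeta\wedge d\bar\zeta}{|\zeta_i|^2},
\qquad k_i\ne0,\quad g_1\in C_c^\infty .
\]
Integrate first over the arguments of the $\zeta_j$. By Taylor's formula, the resulting mean of $\zeta^{-a}g_1$ is bounded. The integral of $|\theta(|\zeta^k|/\Lambda)|$ against $d|\zeta_i|/|\zeta_i|$ is independent of $\Lambda$ and of the other variables, and these range over a compact set.
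\end{proof}

Fix $\kappa\in\KK$. For $b$ in a suitable translate of $\N A$, let $\phi_b$ be the rational function with expansion $\Phi_{\kappa,-b}$. Let $U_b$ be the Fourier transform of $[\phi_b]$:
\[
U_b(\psi)=\langle[\phi_b],\widehat\psi\,\rangle,\qquad
\widehat\psi(x)=\int_{\C^N}\psi(\xi)\,e^{-2i\im(x\cdot\xi)}\,d\vol(\xi).
\]
Embed $T=(\C^*)^r$ in $(\C^*)^N$ by $t\mapsto t^A=(t^{a_1},\dots,t^{a_N})$. Its Haar measure $d^\times t$ is Lebesgue measure in $\log|t|$ times the mean over the arguments. Put $\bar D_j=\bar\xi_j\,\partial/\partial\bar\xi_j$.

\begin{lemma}\label{fourier}
There is a unique polynomial $h$ on $V$, depending linearly on $\kappa$, such that
\begin{equation}\label{fouriereq}
U_b(\psi)=\int_Tt^b\,\bigl(h(\bar D)\psi\bigr)(t^A)\,d^\times t
\end{equation}
for all Schwartz functions $\psi$ and all $b$ in some translate of $\N A$ consisting of interior points.
\end{lemma}

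\begin{proof}
For interior $b$ the right side is a tempered distribution. It depends only on the restriction of $h$ to $V$, because $\sum_ja_{ij}\bar D_j$ acts on $T$ as $\bar t_i\,\partial/\partial\bar t_i$, which kills $t^b$.

From $\partial_j\phi_b=\phi_{b+a_j}$ we get $\xi_jU_b=U_{b+a_j}$. From the homogeneity of $\phi_b$ we get $U_b(\psi(t^A\,\cdot))=t^{-b}U_b(\psi)$. Split $(\C^*)^N=T\times T'$, with coordinates $\zeta_k=\xi^{\ell_k}$ on $T'$, where the $\ell_k$ form a basis of $V\cap\Z^N$. On $(\C^*)^N$ the distribution $U_b$ is then the product of $t^b\,d^\times t$ with a distribution on $T'$ killed by every $\zeta_k-1$. The latter is a combination of antiholomorphic derivatives of the point mass at $\zeta=1$. This gives a unique $h$ for which (\ref{fouriereq}) holds on $(\C^*)^N$. It is independent of $b$, since $\xi_j$ commutes with $\bar D$.

The difference of the two sides of (\ref{fouriereq}) has finite order and is supported on $\xi_1\cdots\xi_N=0$. So it is killed by a power of $\xi_1\cdots\xi_N$, that is, by adding a multiple of $a_{[N]}$ to $b$.
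\end{proof}

Fix $b$ as in Lemma \ref{fourier}.

\begin{lemma}\label{phase}
The polynomial $h$ satisfies (\ref{half}).
\end{lemma}

\begin{proof}
Assume $h\ne0$. Let $G$ be a non-empty face, and let $e=\max_{v\in V_G}\deg_vh$. Choose a column basis $K$ of $A$ which contains a basis of $G$, and write $h$ in the variables $z_j$, $j\notin K$. Then $e$ is the degree of $h$ in the variables indexed by $G\setminus K$. Take a generic $v\in V_G\otimes\C$.

The function $f_v=\sum v_jt^{a_j}$ has a critical point at $t=1$, with value $0$. Its critical scheme is the fibre over $v$ of the map
\[
(V_G\otimes\C)\times T\to\C^G,\qquad (v',t)\mapsto(v'_jt^{-a_j})_{j\in G}.
\]
The rank of this map does not depend on $t$, so it is constant near $(v,1)$. Hence the critical scheme is smooth there. By the Morse--Bott lemma, $f_v=\zeta_1^2+\dots+\zeta_\rho^2$ in suitable holomorphic coordinates near $t=1$. The number $\rho$ is the rank of the bilinear form $\sum_jv_j\eta(a_j)\eta'(a_j)$ on the linear functions on the span of $G$. The height lies in the kernel of this form, so $\rho<r_G$.

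Put $\psi_\lambda=e^{2i\im(\lambda v\cdot\xi)}\psi$ and $E(\lambda)=U_b(\psi_\lambda)$. Then (\ref{fouriereq}) gives
\[
E(\lambda)=\sum_{k=0}^e\bar\lambda^k\int_Te^{2i\im(\lambda f_v)}\,t^b\,(L_k\psi)(t^A)\,d^\times t
\]
for certain differential operators $L_k$. The operator $L_e$ is obtained from the part of $h$ of degree $e$ in the variables of $G$, by substituting $-\bar v_j\bar\xi_j$ for these variables and $\bar D_j$ for the others. It is non-zero at $\xi=\one$, and it commutes with functions of $\xi_K=(\xi_j)_{j\in K}$.

Choose $\psi_0$ supported near $\one$ with $L_e\psi_0(\one)=1$. Let $\psi$ be $\psi_0$ times a non-negative bump function of $\xi_K$ centred at $\one$, with very small support. The functions $\xi_K$ are local coordinates on $T$. So on $T$ the real part of $t^bL_e\psi$ is non-negative, positive at $t=1$, and supported in the Morse--Bott chart.

Stationary phase now yields
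\[
E(\lambda)=\bar\lambda^e\,|\lambda|^{-\rho}\bigl(C+O(1/|\lambda|)\bigr),
\]
uniformly in $\arg\lambda$. The constant $C$ is the integral of $t^bL_e\psi$ against a positive density on the critical manifold, so $C\ne0$. Thus $\lambda^eE(\lambda)\sim C|\lambda|^{2e-\rho}$. Since $\widehat{\psi_\lambda}=\widehat\psi(\,\cdot-\lambda v)$, Lemma \ref{bounded} applies and gives $2e\le\rho<r_G$.
\end{proof}

\begin{lemma}\label{top}
If $\kappa\ne0$, then the homogeneous component $h_s$ of degree $s$ of $h$ is non-zero.
\end{lemma}

\begin{proof}
Choose a short set $I$ with $\kappa_I\ne0$, and an exponent $u$ of $\Phi_{I,-b}$. Let $\theta\in C_c^\infty(\C^*)$ be rotation invariant, with integral $1$. Define Schwartz functions $\psi_j$ on $\C$ by $\widehat\psi_j=x^{-u_j}\theta$. By rotational symmetry,
\[
\psi_j(\xi)=\xi^{u_j}g_j(\log|\xi|).
\]
Put $k_j=g_j$ for $j\in I$, and $k_j=-g_j'$ for $j\notin I$. These are Schwartz functions on $\R$, because $\psi_j$ is smooth at $0$ and rapidly decreasing.

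Each $\int k_j$ is a non-zero multiple of $\int x^{u_j}\widehat\psi_j=1$. For $j\notin I$ this holds because $\int k_j=\partial_\xi^{u_j}\psi_j(0)/u_j!$. For $j\in I$ it holds because $2\pi\int k_j=\int\xi^{-u_j-1}\psi_j/\bar\xi$, and the Fourier transform of $1/x$ is a non-zero multiple of $1/\bar\xi$.

Apply (\ref{fouriereq}) to $\prod_j\psi_j(e^{\nu_j}\xi_j)$, where $\nu=\nu_0-\Lambda w$ with $\nu_0\in\R^N$ fixed and $\Lambda\gg0$. The left side is $\int\phi_b(e^\nu x)\,x^{-u}\prod_j\theta(x_j)$, which we can compute from the convergent $w$-expansion. After cancelling $e^{u\cdot\nu}$ we find
\begin{equation}\label{spline}
\kappa_IC_u=h(\tfrac12\partial_\nu)\int_{\R^r}\prod_jg_j(\nu_j+a_j\cdot\tau)\,d\tau
=h(\tfrac12\partial_\nu)\,(k*S)(\nu).
\end{equation}
Here $k=k_1\otimes\dots\otimes k_N$, and $S(\nu)$ is the suitably normalized volume of
\[
\{\tau\in\R^r:\ \nu_j+a_j\cdot\tau=0\text{ for }j\in I,\quad \nu_j+a_j\cdot\tau\le0\text{ for }j\notin I\}.
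\]
This polyhedron is bounded because $I$ is interior. The columns in $I$ are linearly independent, since otherwise Carath\'eodory's theorem would give a smaller interior set. So $S$ is piecewise polynomial and homogeneous of degree $r-c=s$, with rational walls. It agrees with a homogeneous polynomial $S_0$ on an open cone around $-w$.

Consider the polynomial $Q=k*h(\frac12\partial)S_0$. Since $k$ is a Schwartz function, (\ref{spline}) shows that $Q(\nu_0-\Lambda w)\to\kappa_IC_u$ as $\Lambda\to\infty$, for every $\nu_0$. Hence $Q$ is this non-zero constant. Convolution with $k$ preserves the degrees of polynomials, as $\int k\ne0$. So $h(\frac12\partial)S_0$ is a non-zero constant, and this constant is $h_s(\frac12\partial)S_0$.
\end{proof}

\begin{theorem}\label{iso}
The map $\WW\to\KK$ of Theorem \ref{residues} is an isomorphism.
\end{theorem}

\begin{proof}
The conditions (\ref{half}) pass to homogeneous components. By the last three lemmas, $\kappa\mapsto h_s$ is an injective linear map $\KK\to\WW$. Now compare dimensions.
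\end{proof}

Together with Proposition \ref{filtration}, this gives the upper bound in Theorem \ref{main}.

\section{Rational primitives and the lower bound}

We return to a general matrix $A$ and fix a face $F$ which is admissible for $\alpha$. Write $c=c_F$ and $x_F=(x_j)_{j\in F}$. The set
\[
\Omega=\{b\in\Z F:\ \alpha+b\in\N A\}
\]
is non-empty and satisfies $\Omega+\N F=\Omega$. We shall integrate the residues of \S3 to all the degrees $-b$ with $b\in\Omega$. Logarithms are excluded by an arithmetic argument, as in P\'olya's theorem that a power series with integer coefficients and rational derivative is rational \cite{polya}.

Call a rational function {\it light} if, for every choice of $w$, each term of its $w$-expansion has at most $c$ negative exponents.

\begin{lemma}\label{modp}
Let $b\in\Omega$, and let $\psi\in\Q(x_F)$ be hypergeometric of degree $-b$. Suppose that in one expansion of $\psi$ each term has at most $c$ negative exponents. Then $\psi$ is light. If moreover $j\in F$ and $b-a_j\in\Omega$, then $\psi\in\partial_j\Q(x_F)$.
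\end{lemma}

\begin{proof}
Let $p$ be a large prime as in Lemma \ref{weights}(b). The non-zero coefficients of the denominator of $\psi$ are $p$-adic units. So for $k\in\N^F$, the congruence $\partial^k\psi\equiv0\pmod p$ can be tested on any expansion.

In the given expansion, the terms of $\partial^k\psi$ are $\kappa_IC_ux^u$, where $Au=-b-Ak$ and $I=\nsupp(u)$ has at most $c$ elements. The finitely many $\kappa_I$ are $p$-integral. For a power $q$ of $p$, put $b_q=-A\lfloor u/q\rfloor$. Then
\begin{equation}\label{digits}
q\,b_q\in b+Ak+\N F\subseteq\Omega ,
\end{equation}
so $\hgt(b_q)\ge c$. By (\ref{legendre}), $\ord_pC_u\ge\hgt(b_p)-c$. Hence $\partial^k\psi\equiv0$ provided that $\hgt(b_p)>c$ for all these $u$.

Suppose that another expansion of $\psi$ has a term $x^{u'}$ whose negative support $I'$ has more than $c$ elements. Take $k=u'+p\one_{I'}$. Then $b+Ak=pa_{I'}$, so (\ref{digits}) gives $\hgt(b_p)>c$, and $\partial^k\psi\equiv0$. But $\partial^kx^{u'}$ is a $p$-adic unit times $x^{-p\one_{I'}}$. For large $p$ this is a contradiction, so $\psi$ is light.

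Now let $b-a_j\in\Omega$, and take $k=(p-1)e_j$. By (\ref{digits}) we have $p(b_p-a_j)\in\Omega$, so again $\hgt(b_p)>c$. Thus $\partial_j^{p-1}\psi\equiv0$. By Hermite reduction, $\psi=\partial_jg+g'$ with $g,g'\in\Q(x_F)$, where $g'$ is a proper fraction in $x_j$ with simple poles. For large $p$ this decomposition survives reduction modulo $p$. There $\partial_j^pg=0$, while $\partial_j^{p-1}$ turns a simple pole into a pole of order $p$. Hence $g'\equiv0$ for infinitely many $p$, and $g'=0$.
\end{proof}

Let $\Omega'\subseteq\Omega$ satisfy $\Omega'+\N F=\Omega'$. A {\it family on $\Omega'$} is a collection of light functions $\psi_b\in\Q(x_F)$, $b\in\Omega'$, such that $\psi_b$ is $A$-homogeneous of degree $-b$ and $\partial_j\psi_b=\psi_{b+a_j}$ for $j\in F$. Each member of a family is hypergeometric.

\begin{proposition}\label{extend}
Every family on a non-empty set $\Omega'$ extends to $\Omega$.
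\end{proposition}

\begin{proof}
By Zorn's lemma it suffices to enlarge the family when $\Omega'\ne\Omega$. For $b\in\Omega\setminus\Omega'$, the set $\{k\in\N^F:b+Ak\in\Omega'\}$ is a non-empty proper monomial ideal. Choose $b$ so that this ideal is maximal among these, and let $G=\{j\in F:b+a_j\notin\Omega'\}$. By maximality, the ideal does not change when we add $a_j$, $j\in G$, to $b$. Hence $b+Ak\notin\Omega'$ exactly when $k\in\N^G$. In particular $G\ne F$.

Consider the closed form
\[
\sum_{j\in F\setminus G}\psi_{b+a_j}\,dx_j
\]
over the field $\Q(x_G)$. By Lemma \ref{modp} we have $\psi_{b+a_j}=\partial_jg_j$ with $g_j$ rational. A closed form with this property is exact. Indeed, fix $i\in F\setminus G$, and let $\pi$ take the constant term of the Laurent expansion in $x_i$. Subtracting $d(g_i-\pi g_i)$ leaves the closed form $\sum_{j\ne i}\partial_j(\pi g_j)\,dx_j$, which has the same property and one variable fewer.

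Expand rational functions as iterated Laurent series in the variables of $F\setminus G$, with coefficients in $\Q(x_G)$. Let $\psi_b$ be the unique rational primitive of our form with constant term zero. By uniqueness it is $A$-homogeneous of degree $-b$. For $k\in\N^G$, the function $\partial^k\psi_b$ is the primitive with constant term zero of $\sum\psi_{b+Ak+a_j}\,dx_j$. So it depends only on $Ak$, and we call it $\psi_{b+Ak}$.

It remains to check that $\psi_b$ is light; its derivatives are then light too. Continue the iterated expansion in the variables of $G$. The result is a $w$-expansion of $\psi_b$ for a suitable $w$. Each of its terms involves some $x_j$ with $j\in F\setminus G$. The derivative $\partial_j$ carries that term to a term of $\psi_{b+a_j}$ with the same negative support. So it has at most $c$ negative exponents, and Lemma \ref{modp} applies. We have extended the family to $\Omega'\cup(b+\N G)$.
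\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F=F_i$. Proposition \ref{filtration} and Theorem \ref{iso} embed $R^i/R^{i-1}$ in $\KK(F)\cong\WW(F)$; for $F=\emptyset$ both of these spaces are $\C$. To prove surjectivity, take $h\in\WW(F)$ with rational coefficients, and let $\kappa$ be its image in $\KK(F)$. On a suitable translate $\Omega'\subseteq\Omega$ of $\N F$, the series $\psi_b=\Phi_{\kappa,-b}$ are derivatives of the toric residue of $h$. They lie in $\Q(x_F)$ and form a family by Lemma \ref{modp}.

Extend this family to $\Omega$, and put $\psi_b=0$ for $b\notin\Z F$. Define
\[
\phi=\sum_{k\in\N^{[N]\setminus F}}\frac{x^k}{k!}\,\psi_{Ak-\alpha}(x_F).
\]
The sum is finite, so $\phi$ is rational, and it is $A$-homogeneous of degree $\alpha$. For $u\in\N^N$ we have $\partial^u\phi=\sum_k(x^k/k!)\,\psi_{Ak+Au-\alpha}$, which depends only on $Au$. Hence $\phi\in R_A(\alpha)$. All negative supports in its expansion lie in $F$, so $\phi\in R^i$. For $e\gg0$ we have $\partial^{e\one_F}\phi=\Phi_{\kappa,\alpha-ea_F}$, so $\phi$ maps to $\kappa$. This proves $R^i/R^{i-1}\cong\WW(F_i)$.

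The statement on derivatives follows from Proposition \ref{filtration}, Theorem \ref{residues} and (\ref{shift}). Finally, a high power of $\partial_1\cdots\partial_N$ kills $\Phi_{I,\alpha}$ whenever $I$ lies in a proper face. By (\ref{shift}), a function is therefore unstable exactly when its coefficients on the short sets of $[N]$ vanish. This gives the description of $\ScS_A(\alpha)$.
\end{proof}

\section{Lawrence matrices}

\begin{proof}[Proof of Corollary \ref{lawcor}]
(a) The first $n$ coordinates of an interior point of $A$ are positive, so its height is at least $n$. Since $M$ has no coloop, some $v\in\ker M$ has no zero entry. The negative support of $(-v,v)\in\ker A$ is then an interior set with $n$ elements. Hence $c_{[2n]}=n$.

The rational solutions of $Au=\alpha$ are the vectors $u=(\nu-\beta,-\nu)$ with $M\nu=\gamma$. The coordinates $i$ and $n+i$ together contribute $0$ to $\wt(u)$ if $\nu_i$ is an integer in $[\beta_i,0]$. They contribute $2$ if $\nu_i$ is an integer in $(0,\beta_i)$, and $1$ in all other cases. So (\ref{lawineq}) says that $\wt(u)\ge n$, and it holds for all $\nu$ exactly when $[2n]$ is admissible.

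This is always so when all $\beta_i>0$. Comparing Theorem \ref{main} with \cite[Theorem 1.1]{binom} in such a degree gives $\dim\WW([2n])=|\chi(M)|$. Part (a) follows.

(b) Suppose that a column $j$ of a face $F$ lies in no circuit of $F$. Then $F\setminus j$ is a face with the same space $V_F$, and both $r_F$ and $c_F$ drop by one. The faces of $F$ are the sets $G$ and $G\cup j$, for the faces $G$ of $F\setminus j$, and the faces $G\cup j$ add no new condition to (\ref{half}). Hence $\WW(F)=\WW(F\setminus j)$. Deleting all such columns leaves the Lawrence matrix of $M_{C(F)}$. By the proof of (a), $\dim\WW(F)=|\chi(M_{C(F)})|$, where $\chi=1$ for the empty matrix.

(c) If $\beta=(1,\dots,1)$ and $P_F(\alpha)\ne\emptyset$, then $F$ meets each pair $\{i,n+i\}$. Such faces correspond to the sign vectors $\sigma$: the face omits $n+i$ when $\sigma_i>0$, and omits $i$ when $\sigma_i<0$. The condition in (c) says that $P_F(\alpha)\ne\emptyset$.

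Put $Z=\{i:\sigma_i=0\}$. By the proof of (a), every vector in $P_F(\alpha)$ has weight $n$. By the proof of (b), $c_F$ is $n$ plus the number of coloops of $M_Z$. If there is no coloop, then $F$ is admissible and $C(F)=Z$. If there is one, then $F$ is not admissible and $\chi(M_Z)=0$. In both cases $F$ contributes $|\chi(M_Z)|$.
\end{proof}

For a Lawrence matrix, $\WW([2n])$ is a familiar space. Identify $\ker A$ with $\ker M$. The bounds of Lemma \ref{improve} say that $\deg_vh$ is less than the number of non-zero entries of $v$, for all $v\ne0$. These conditions define the central space of zonotopal algebra \cite{ap,hr}, whose part of degree $d$ is spanned by the monomials $z_I$ indexed by the bases $I$ of $M$. These monomials satisfy (\ref{half}), so they span $\WW([2n])$. The same bases index the binomial residues of \cite{binom}.

\end{document}
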